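\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\ol}{\overline}
\newcommand{\Claim}[1]{\medbreak\noindent{\bf Claim #1}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Intersecting Families and Graph Dimension}
\bigskip

{\small
\noindent{\bf Abstract}
Let $M(n,d)$ be the largest number of edges of a graph with $n$ vertices and
order dimension at most $d$. Its leading coefficient was known only for
$d\le4$. For every $d\ge4$ we show that
$$M(n,d)=\Big(1-\frac1q\Big)\frac{n^2}{2}+\Big(1+\frac sq\Big)n+O(1).$$
The integers $q$ and $s$ solve a finite packing problem for the maximal
intersecting families on $d$ points. In particular:
\begin{itemize}
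\item $M(n,5)=\frac{35}{72}n^2+\frac54n+O(1)$ and
$M(n,6)=\frac{1297}{2596}n^2+\frac{674}{649}n+O(1)$.
\item As $d$ grows, $q$ is asymptotically half the number of maximal
intersecting families.
\end{itemize}
For monomial ideals with $n$ generators in five variables, this gives the
maximum of every Betti number up to an additive constant. In any number of
variables, the leading coefficients of these maxima are shown to be computable
algebraic numbers.
\par}

\section{Introduction}

A graph can be described by linear orders of its vertices, and the number of
orders needed is its dimension. Three orders yield precisely the planar graphs,
so they allow $3n-6$ edges. With four orders the number of edges can be
quadratic. Agnarsson, Felsner and Trotter~\cite{aft} raised the problem of
finding the maximum in every dimension and found the leading term for four
orders. Felsner~\cite{f} studied the cases that correspond to empty rectangles
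and boxes.

Here the problem is treated in all dimensions at once. Each vertex of a clique
owns a set of maximal intersecting families, which we call its cell. Both the
quadratic and the linear term can be read off from the ways in which cells can
be packed. The material is arranged as follows:
\begin{itemize}\itemsep0pt
\item[2.] Dimension of Graphs
\item[3.] Intersecting Families and Cells
\item[4.] Scarf Complexes and Betti Numbers
\end{itemize}
The longest proof, that of Theorem~\ref{thm:main}, is given in the appendix.

\section{Dimension of Graphs}

Linear orders $\pi_1,\dots,\pi_d$ of the vertices \emph{realize} a graph $G$
if, for each edge $uv$ and each third vertex $x$, some $\pi_i$ has $x$ above
both $u$ and $v$. The \emph{dimension} of $G$ is the least $d$ for which such
orders exist. Let $M(n,d)$ be the maximum number of edges of an $n$-vertex
graph of dimension at most $d$. Let $\lambda=\lambda(d)$ be the number of
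maximal intersecting families of subsets of $[d]=\{1,\dots,d\}$. The following
results are the background of this paper.
\begin{itemize}
\item The graphs of dimension at most $3$ are the planar graphs
(Schnyder~\cite{s}).
\item For $d\ge3$, the largest complete graph of dimension at most $d$ is
$K_\lambda$ (Ho\c{s}ten--Morris~\cite{hm}, where $\lambda$ appears as a number
of antichains).
\item $M(n,4)=\frac38n^2+o(n^2)$ (Agnarsson--Felsner--Trotter~\cite{aft}), and
$M(n,4)\ge\frac38n^2+2n-O(1)$ (Agnarsson~\cite{a}).
\item Four orders, two of which are opposite, allow $\frac14n^2+O(n)$ edges
(Felsner~\cite{f}). Problem~2 of that paper asks for a linear error term for
four arbitrary orders.
\end{itemize}

From now on $d\ge4$. Let $q=q(d)$ be the largest integer such that all complete
$q$-partite graphs have dimension at most $d$. Let $s=s(d)$ be the largest
integer such that this remains true for their joins with $K_s$. We have
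$q\ge q(4)=4$. The Erd\H{o}s--Stone Theorem gives
$M(n,d)=(1-\frac1q)\frac{n^2}2+o(n^2)$. To my knowledge, $q(d)$ has not been
determined for any $d\ge5$.

For $n\ge q+s$ let $J_n$ be the $n$-vertex join of $K_s$ and $q$ paths whose
sizes differ by at most one. Let $f(n)$ be its number of edges.

\begin{theorem}\label{thm:main}
For every $d\ge4$ there is an integer $c\ge0$ such that $M(n,d)=f(n)+c$ for all
sufficiently large $n$. In particular,
$$M(n,d)=\Big(1-\frac1q\Big)\frac{n^2}{2}+\Big(1+\frac sq\Big)n+O_d(1).$$
\end{theorem}

\noindent
This is proved in Section~\ref{sec:proof}. The next two theorems are proved in
Section~\ref{sec:cells}.

\begin{theorem}\label{thm:q}
The numbers $q(d)$ and $s(d)$ are computable and satisfy $2q+s\le\lambda$. For
large $d$ we have $2q\ge(1-\exp(-1.1^d))\,\lambda$. The first values are
$$\begin{array}{c|rrr}
d&4&5&6\\\hline
\lambda&12&81&2646\\
q&4&36&1298\\
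s&4&9&50
\end{array}$$
\end{theorem}

\begin{corollary}\label{cor:56}
$M(n,5)=\frac{35}{72}n^2+\frac54n+O(1)$ and
$M(n,6)=\frac{1297}{2596}n^2+\frac{674}{649}n+O(1)$.
\end{corollary}

There are also bounds that do not require $n$ to be large.

\begin{theorem}\label{thm:all}
For all $d\ge4$ and all $n$,
$$M(n,d)\le\Big(1-\frac1q\Big)\frac{n^2}{2}+\lambda n
\qquad\text{and}\qquad
\Big(1-3\sqrt{\lambda/n}\Big)\frac{n^2}{2q}\le\binom n2-M(n,d)\le\frac{n^2}{2q}.$$
\end{theorem}

Thus the least number of missing edges is $(1+o(1))\,n^2/\lambda$ whenever both
$d$ and $n/\lambda$ tend to infinity. This is twice what Tur\'an's Theorem
gives from the absence of $K_{\lambda+1}$.

Our proofs do not give the constant $c$, an explicit threshold for $n$ in
Theorem~\ref{thm:main}, or the exact values of $q$ and $s$ for $d\ge7$.

\begin{problem}
Is $c=0$ and $2q+s=\lambda$ in every dimension?
\end{problem}

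\section{Intersecting Families and Cells}\label{sec:cells}

Consider $d$ linear orders of a set $V$. For $u\ne v$ let $S(u,v)$ be the set
of indices $i$ such that $u$ is above $v$ in $\pi_i$. Writing
$\ol A=[d]\setminus A$, we have $S(v,u)=\ol{S(u,v)}$. A third vertex $x$
\emph{blocks} the pair $u,v$ if $S(x,u)\cap S(x,v)=\emptyset$. The orders
realize $G$ exactly if no edge is blocked. They form a \emph{configuration} if
all sets $S(u,v)$ are nonempty.

A vertex $w$ may be given a \emph{mark} $A_w$, a nonempty proper subset of
$[d]$. We write
$$w\to x\quad\text{if $wx$ is an edge and $S(w,x)$ meets both $A_w$ and $\ol{A_w}$.}$$
To \emph{split} $w$ along a nonempty proper subset $A$ is to replace it by two
copies $w',w''$ which are consecutive in every order and satisfy $S(w',w'')=A$.

\begin{lemma}\label{lem:split}
Let a configuration realize $G$, and split $w$ along $A_w$. Then the edges of
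$G-w$ and the pair $w',w''$ are unblocked. Each neighbor $x$ of $w$ forms an
unblocked pair with at least one copy, and with both if $w\to x$.
\end{lemma}

\begin{proof}
The two copies relate to all other vertices as $w$ did. Only triples containing
both copies have to be checked. No $x$ blocks $w',w''$, since
$S(x,w)\ne\emptyset$. The copy $w'$ blocks $w'',x$ iff $S(w,x)$ misses $A_w$,
and $w''$ blocks $w',x$ iff $S(w,x)$ misses $\ol{A_w}$.
\end{proof}

A vertex that is above another vertex in all orders has degree at most one. We
can delete all such vertices and restore the number of vertices by splitting,
which gains at least one edge each time. Hence $M(n,d)$ is attained by a
configuration. From now on $G$ denotes a graph realized by a configuration.

Let $\Lambda$ be the set of maximal intersecting families on $[d]$. Each
$F\in\Lambda$ is closed under supersets and contains exactly one set from each
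pair $A,\ol A$. The \emph{cell} of a vertex $u$ over a set $X\subseteq V$ is
$$C(u,X)=\{F\in\Lambda : S(u,x)\in F\text{ for all }x\in X\setminus\{u\}\}.$$
We call $u$ \emph{light} over $X$ if $|C(u,X)|=1$ and \emph{heavy} over $X$ if
$|C(u,X)|\ge2$. If no set $X$ is named, it is the whole configuration. A set
$A$ \emph{cuts} a cell if one member of the cell contains $A$ and another
contains $\ol A$. Every intersecting family extends to a maximal one, so the
following facts are immediate.
\begin{itemize}
\item[(C1)] $C(u,X)\ne\emptyset$ iff $u$ blocks no pair of $X$. The cells
$C(u,X)$ with $u\in X$ are disjoint.
\item[(C2)] A nonempty proper subset $A$ cuts a nonempty cell $C(u,X)$ iff all
sets $S(u,x)$, $x\in X\setminus\{u\}$, meet both $A$ and $\ol A$.
\item[(C3)] Splitting $w$ along $A$ divides its cell into the families
containing $A$ and those containing $\ol A$. The other cells do not change.
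\end{itemize}
Fact (C1) is the idea behind the bound of Ho\c{s}ten and Morris. What we add is
the distinction between light and heavy vertices.

Two members of $\Lambda$ form an \emph{$A$-pair} if one arises from the other
by exchanging $A$ for $\ol A$.

\begin{lemma}\label{lem:pair}
If $A$ cuts a cell, then the cell contains an $A$-pair.
\end{lemma}

\begin{proof}
Extend the sets defining the cell to a family $\mathcal S$ which is maximal
among intersecting families whose members meet both $A$ and $\ol A$. By
maximality, $\mathcal S$ is closed under supersets and contains all proper
supersets of $A$ and of $\ol A$. A set $B\notin\mathcal S\cup\{A,\ol A\}$ is
disjoint from $A$, from $\ol A$, or from a member of $\mathcal S$. In each case
$\ol B\in\mathcal S$. So $\mathcal S\cup\{A\}$ and $\mathcal S\cup\{\ol A\}$
belong to $\Lambda$.
\end{proof}

Let $L(X)$ be the set of common neighbors of $X$ that are light over $X$.

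\begin{lemma}\label{lem:light}
Let $u\in L(X)$ with $C(u,X)=\{F\}$. Then $S(u,u')\in F$ for every other common
neighbor $u'$ of $X$. Consequently $|L(X)|\le\lambda$.
\end{lemma}

\begin{proof}
For $x\in X$ the edge $u'x$ is not blocked by $u$, so $S(u,u')$ meets $S(u,x)$.
Hence some member of $C(u,X)$ contains $S(u,u')$, and this member is $F$. No
family contains both $S(u,u')$ and $S(u',u)$, so different vertices of $L(X)$
have different cells.
\end{proof}

\begin{lemma}\label{lem:mark}
Let $P$ and $Q$ be disjoint vertex sets, and suppose that the vertices of $Q$
have at most $k$ different neighborhoods in $P$. Then all but at most
$k\lambda$ vertices $w\in Q$ can be marked so that $w\to x$ for every neighbor
$x\in P$ of $w$.
\end{lemma}

\begin{proof}
Let $Q'\subseteq Q$ be a class of vertices with the same neighborhood in $P$.
By (C1), all but at most $\lambda$ vertices $w\in Q'$ block a pair $a,b\in Q'$.
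For such a vertex put $A_w=S(w,a)$. If $x\in P$ is adjacent to $w$, then $xa$
and $xb$ are edges. Therefore $S(w,x)$ meets both $S(w,a)=A_w$ and
$S(w,b)\subseteq\ol{A_w}$.
\end{proof}

\begin{proposition}\label{prop:pack}
For $a\ge2$ and $b\ge0$ the following are equivalent.
\begin{itemize}\itemsep0pt
\item[(i)] The join of $K_b$ with any complete $a$-partite graph has dimension
at most $d$.
\item[(ii)] Some configuration has $a$ heavy vertices and $b$ further vertices
with nonempty cells.
\item[(iii)] The join of $K_b$ and any $a$ paths has dimension at most $d$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (i) and take parts of size $\lambda+1$. By Lemma~\ref{lem:mark}, each
part has a vertex $w$ that can be marked so that $w\to x$ for all $x$ outside
the part. These $a$ vertices form a clique with the vertices of $K_b$. By (C1)
and (C2), this clique satisfies (ii).

Assume (ii) and discard all other vertices. Mark each of the $a$ heavy vertices
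$w$ with a set that cuts its cell. As in~\cite{aft,f}, replace $w$ by a block
$w_1,\dots,w_m$ of consecutive vertices, increasing in the orders of $A_w$ and
decreasing in the others. The $b$ further vertices count as blocks of size one.
No pair $w_j,w_{j+1}$ is blocked. A pair from two different blocks is not
blocked from a third block, by (C1), nor from one of the two blocks, by (C2).
This gives (iii), which clearly implies (i).
\end{proof}

Thus \emph{$q$ is the largest number of heavy vertices in a configuration, and
$s$ is the largest number of light vertices that can accompany $q$ heavy ones}.
Moreover $M(n,d)\ge f(n)$.

A \emph{frame} is a set $T$ of marked vertices with $w\to w'$ for all distinct
$w,w'\in T$. By (C1) and (C2) its vertices are heavy over $T$, so $|T|\le q$.

\subsection{Counting cliques}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $k_r$ be the number of $r$-cliques of $G$. For $r>q$, at least $r-q$
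vertices of an $r$-clique are light over it. Lemma~\ref{lem:light} therefore
gives
\begin{equation}\label{eq:cliques}
(r-q)\,k_r\le\lambda\,k_{r-1}.
\end{equation}
Write $k_2=(1-y)n^2/2$. The inequality of Moon and Moser~\cite{mm} states that
$$k_{r+1}/k_r\ge(r^2k_r/k_{r-1}-n)/(r^2-1)$$
for $r\ge2$ and $k_r>0$. By induction,
$k_r/k_{r-1}\ge\frac nr(1-(r-1)y)$ as long as $(r-1)y<1$. With
\eqref{eq:cliques} we get, for every $r>q$,
$$(r-1)\,y\ \ge\ 1-\frac{\lambda r}{(r-q)\,n}.$$
This also holds trivially if $(r-1)y\ge1$. The choice $r=q+1$ gives the first
bound of the theorem.

Now let $\varepsilon=\sqrt{\lambda/n}$, which we may assume to be at most $1$,
and take $r=q+1+\lfloor\varepsilon q\rfloor$. Then $r-1\le(1+\varepsilon)q$ and
$r/(r-q)\le1+1/\varepsilon$, so $qy\ge1-2\varepsilon$. The number of non-edges
is $yn^2/2-n/2\ge(1-3\varepsilon)n^2/(2q)$. The last inequality of the theorem
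comes from the balanced complete $q$-partite graph.
\end{proof}

\subsection{Packing cells}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Cells are disjoint, so $2q+s\le\lambda$. By Proposition~\ref{prop:pack}, both
numbers can be found by inspecting the configurations with at most $\lambda$
vertices. For lower bounds we start with a single vertex, whose cell is
$\Lambda$, and split repeatedly.

Two sets \emph{cross} if each of them and its complement meet the other and its
complement. Suppose that the sets cutting a cell are $A_1,\dots,A_j$ and their
complements, where the $A_i$ cross pairwise. Then all $2^j$ choices between
$A_i$ and $\ol{A_i}$ occur in the cell. We call such a cell a \emph{cube}. If
$j\ge1$, splitting along $A_2,\dots,A_j$ divides it into cells of size two.

\medskip\noindent{\bf Large $d$.}
The sets of size $\lfloor d/2\rfloor$ containing the element $1$ cross
pairwise. Hence $\ell=\log_2\lambda\ge2^d/d$ for large $d$. A family is
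determined by its minimal sets, so at most $\sqrt\lambda$ members of $\Lambda$
have at most $\ell/(2d)$ minimal sets.

Choose $t=\lfloor\frac12(4/3)^{d/2}\rfloor$ subsets of $[d]$ independently and
uniformly. They cross pairwise with probability at least
$1-4\binom t2(3/4)^d\ge\frac12$. If a family has more than $\ell/(2d)$ minimal
sets, then the probability that none of them is chosen is at most
$e^{-t/(2d^2)}$. By Markov's inequality there is a pairwise crossing choice for
which at most $\sqrt\lambda+3\lambda e^{-t/(2d^2)}$ families have no chosen
minimal set.

Split along all sets other than the chosen ones and their complements. The
nonempty cells are now cubes. A family with a chosen minimal set $A$ is not
alone in its cell, because $A$ can be exchanged for $\ol A$. Dividing the cubes
into pairs gives $2q\ge\lambda-\sqrt\lambda-3\lambda e^{-t/(2d^2)}$. This
implies the stated bound, since $\sqrt{4/3}>1.1$.

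\medskip\noindent{\bf Small $d$.}
The $2$-element members of $F\in\Lambda$ form a graph $\Gamma$ on $[d]$, which
is a triangle or a possibly empty star. A triangle determines $F$, and so does
a star with $d-2$ edges. Call these families \emph{special}. A star with $d-1$
edges belongs to exactly two families. One of them is \emph{principal}, that
is, it consists of all sets containing the center.

The distance $|F\setminus F'|$ counts the complementary pairs on which $F$ and
$F'$ differ. Two principal families have distance $2^{d-2}$. A special family
has distance $2^{d-3}$ or $2$ from some principal family. So all special
families are at even distance from a fixed principal family. By
Lemma~\ref{lem:pair}, every cell of size at least two contains a family at odd
distance and a family at even distance.

Suppose that we can split $\Lambda$ into $a$ cells of size two and $b$ special
singletons. Then exactly $a$ families are at odd distance, whence $q=a$ and
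$s=b$. We give such a partition in each case.

For $d=4$, split along all $2$-sets. The four triangles give singletons and the
four stars with three edges give pairs.

For $d=6$, again split along all $2$-sets. The $20$ triangles and the $30$
stars with four edges give singletons. The six stars with five edges give
pairs. The cell of a star with $j\le3$ edges is cut only by the partitions of
$[6]$ into two triples containing no edge of the star. There are
$\binom{5-j}2\ge1$ of these, and they cross pairwise, so the cell divides into
pairs. Altogether
$\lambda=2^{10}+15\cdot2^6+60\cdot2^3+60\cdot2+50+12=2646$, with $b=50$ and
$a=1298$.

For $d=5$, the graph $\Gamma$ determines $F$ unless it has four edges. There
are $1,10,30,30,5$ graphs with $0,1,2,3,4$ edges, so $\lambda=81$. The graphs
with three edges give special families. Order the $2$-sets lexicographically.
For $e\ne\{4,5\}$ let $e^*$ be the last $2$-set meeting $e$. Split in
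lexicographic order until the first two edges $e<e'$ of $\Gamma$ are known, but
leave the cells $\{\emptyset,\{\{4,5\}\}\}$ and $\{\{e\},\{e,e^*\}\}$
undivided.

In each other cell there is a $2$-set $e''>e'$ meeting both $e$ and $e'$.
Indeed, let $e=\{i,j\}$ with $i<j$. If $e'=\{i,x\}$, take $e''=\{j,x\}$.
Otherwise $j\in e'$, and we take $e''=e^*$. Split this cell along the remaining
$2$-sets, with $e''$ last, but leave $\{\{e,e'\},\{e,e',e''\}\}$ undivided. Now
all cells have size at most two and all singletons have three edges. Each pair
contains exactly one graph with $0$, $2$ or $4$ edges. Hence $a=1+30+5=36$ and
$b=9$.
\end{proof}

\section{Scarf Complexes and Betti Numbers}

Let $R$ be a polynomial ring in $d$ variables over a field. Let $\beta_k(n,d)$
be the largest $k$th Betti number of $R/I$ over all monomial ideals $I$ with
$n$ minimal generators. Finding these numbers is the Upper Bound Problem of
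Bayer, Peeva and Sturmfels~\cite{bps}.

An ideal is \emph{generic} if no two generators have the same positive exponent
in any variable. Its \emph{Scarf complex} consists of the sets of generators
whose least common multiple is shared by no other set. We use three facts
from~\cite{bps}.
\begin{itemize}
\item Breaking ties between exponents does not decrease any Betti number.
\item For a generic ideal, the $k$th Betti number of $R/I$ is the number of
$k$-element faces of the Scarf complex.
\item If a generic ideal contains a power of each variable and $n>d$, its Scarf
complex is the boundary of a simplicial $d$-polytope minus one facet (Scarf's
Theorem).
\end{itemize}

Call $\sigma$ a \emph{face} of a configuration if for every vertex $x$ there is
an order in which $x$ is the top element of $\sigma\cup\{x\}$. Taking ranks as
exponents, we see that $\beta_k(n,d)$ is the largest number of $k$-element
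faces of a configuration on $n$ vertices. In particular $\beta_2(n,d)=M(n,d)$.

For $n>d$ the maxima are attained by ideals to which Scarf's Theorem applies.
Indeed, for $i=1,\dots,d$ in turn, move the top vertex of $\pi_i$ to the bottom
of all other orders. No face is lost. The $d$ moved vertices are distinct, and
replacing them by pure powers also preserves all faces. The Dehn--Sommerville
equations for simplicial $5$-polytopes now give the following.

\begin{corollary}
Let $n\ge6$ and $M=M(n,5)=\frac{35}{72}n^2+\frac54n+O(1)$. The maximal Betti
numbers in five variables are
$$\beta_2=M,\quad\beta_3=4M-10n+20,\quad\beta_4=5M-15n+30,\quad\beta_5=2M-6n+11.$$
\end{corollary}

With more variables, frames still determine the leading terms.

\begin{theorem}
For $d\ge4$ and $2\le k\le d$ there is a computable algebraic number $\gamma>0$
such that $\beta_k(n,d)=(\gamma+o(1))\,n^{\min(k,\lfloor d/2\rfloor)}$.
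\end{theorem}

\begin{proof}
Let $m=\lfloor d/2\rfloor$. For $k>m$, the Dehn--Sommerville equations express
the number of $k$-element faces of a simplicial $d$-polytope as a fixed
positive integer multiple of the number of $m$-element faces, plus
$O(n^{m-1})$. So we may assume $k\le m$.

For $w\in\sigma$ let $S(w,\sigma)$ be the set of orders in which $w$ is the top
of $\sigma$. Call a face $\sigma$ \emph{stable} if every $w\in\sigma$ is marked
and $S(w,\sigma)$ meets both $A_w$ and $\ol{A_w}$. Put
$p(x)=\sum_\sigma\prod_{w\in\sigma}x_w$, where the sum is over the stable
$k$-element faces and $x$ is a probability vector on the vertices.

Let $\gamma$ be the maximum of $p$ over the finitely many marked configurations
with at most $q$ vertices. It is algebraic and computable, by quantifier
elimination over the reals. It is positive, as shown by $k$ vertices each of
which is on top in two orders. Replace every vertex $w$ by a block of about
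$x_wn$ vertices, as in Proposition~\ref{prop:pack}. Every transversal of the
blocks of a stable face is a face, so $\beta_k(n,d)\ge(\gamma-o(1))n^k$.

Conversely, take any configuration and fix $K\ge2$. By the Erd\H{o}s--Szekeres
Theorem, all but $O_{d,K}(1)$ vertices can be partitioned into sequences of
length $K$ that are monotone in every order. Mark the vertices of a sequence
with the set $A$ of orders in which it increases.

Fix a sequence and a $(k-1)$-set $\rho$. At most one vertex $u\notin\rho$ of
the sequence gives a face $\rho\cup\{u\}$ with $S(u,\rho\cup\{u\})\subseteq A$.
If there were two, the earlier one would violate the face condition for the
later one. The same holds for $\ol A$. Thus all but $2n^k/K+O_{d,K}(n^{k-1})$
of the $k$-element faces are stable.

The number of stable ones is at most $n^k\max p$. Following Frankl and
R\"odl~\cite{fr}, take a maximizer of $p$ with minimal support. Any two
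vertices of the support lie in a common stable face. Otherwise $p$ would be
linear under a transfer of weight between them, and one of them could be
dropped. So the support is a frame in the graph of unblocked pairs. It has at
most $q$ vertices, and $\max p\le\gamma$. Now let $K$ tend to infinity.
\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $d$. Implicit constants may depend on it. The \emph{excess} of an
$n$-vertex graph $G$ is $e(G)-f(n)$. Adding a vertex to a shortest path of
$J_n$ shows that
\begin{equation}\label{eq:step}
f(n+1)-f(n)=n+1-\lfloor(n-s)/q\rfloor .
\end{equation}
We shall prove that the maximal excess is bounded and eventually nondecreasing.

For a frame $T$ let $Z(T)$ be the set of vertices $z$ with $w\to z$ for all
$w\in T$. Next, consider a $(q+1)$-clique $X=T'\cup\{u,v\}$ with $|T'|=q-1$.
With light and heavy understood over $X$, put
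$$\omega(u,v;T')=\begin{cases}
0&\text{if $u$ is heavy,}\\
1/2&\text{if $u$ and $v$ are light,}\\
1&\text{if $u$ is light and $v$ is heavy.}\end{cases}$$
At most $q$ vertices are heavy. Therefore
\begin{equation}\label{eq:one}
\omega(u,v;T')+\omega(v,u;T')=1\quad\text{if all vertices of $T'$ are heavy over $X$.}
\end{equation}

\begin{lemma}\label{lem:frame}
Let $T$ be a frame with $q$ vertices.
\begin{itemize}
\item[(a)] $|Z(T)|\le s$.
\item[(b)] Let $v\in T$ and $T'=T\setminus\{v\}$. Suppose that $v\to x$ for
every neighbor $x\in L(T')$ of $v$. Let $U$ be the set of neighbors
$u\notin Z(T)$ of $v$ with $w\to u$ for all $w\in T'$. Then
$\sum_{u\in U}\omega(u,v;T')\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Splitting a vertex of $T$ cannot produce $q+1$ heavy vertices. By (C3), the
following holds for each $w\in T$:
\begin{itemize}
\item[($\star$)] No set cuts $C(w,T)$ into two parts that both have at least
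two members.
\end{itemize}
By Lemma~\ref{lem:pair}, the cell $C(w,T)$ contains an $A_w$-pair $E_w$. It is
unique, since two such pairs would be separated by some set, contrary to
($\star$). If $x$ is a common neighbor of $T$ and $w\to x$, then $A_w$ also
cuts $C(w,T\cup\{x\})$. Uniqueness gives
\begin{equation}\label{eq:keep}
E_w\subseteq C(w,T\cup\{x\}).
\end{equation}

(a) By \eqref{eq:keep}, all vertices of $T$ are heavy over $T\cup Z(T)$. Hence
each $z\in Z(T)$ is light over $T$. By Lemma~\ref{lem:light}, its cell over
$T\cup Z(T)$ is nonempty. Proposition~\ref{prop:pack} gives $|Z(T)|\le s$.

(b) Discard the vertices of weight zero from $U$. Each remaining $u$ has a cell
$C(u,T)=\{F_u\}$. Since $v\to u$ fails, the hypothesis shows that $u$ is heavy
over $T'$. So $S(u,v)$ cuts $C(u,T')$. By Lemma~\ref{lem:pair}, this cell
contains the family $F_u'$ obtained from $F_u$ by exchanging $S(u,v)$ for its
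complement.

\Claim{1.} The sets $S(u,v)$, $u\in U$, are distinct.

Suppose that $S(u,v)=S(u',v)=A$. By Lemma~\ref{lem:light}, $S(u,u')\in F_u$ and
$S(u',u)\in F_{u'}$. Both families contain $A$, so $S(u,u')\notin\{A,\ol A\}$.
It follows that $S(u,u')\in F_u'$ and $S(u',u)\in F_{u'}'$. Thus $u$ and $u'$
are heavy over $T'\cup\{u,u'\}$. By \eqref{eq:keep}, so are the $q-1$ vertices
of $T'$. This is impossible.\hfill$\triangle$

\Claim{2.} If $|C(v,T)|\ge3$ and $u\in U$, then $v$ is heavy over
$T\cup\{u\}$.

Let $A=S(u,v)$, and suppose that $C(v,T\cup\{u\})=\{F\}$. Then $\ol A\in F$.
Since $|C(v,T)|\ge3$, some member of $C(v,T)$ contains a set $B\notin F$ with
$B\ne A$. This set meets $S(v,w)$ for all $w\in T'$. If it also met $\ol A$, it
would lie in a member of $C(v,T\cup\{u\})$. Hence $B\subsetneq A$.

For $w\in T'$ choose $i\in B\cap S(v,w)$. In $\pi_i$ we have $u>v>w$, so $B$
meets $S(u,w)$. It also meets $A=S(u,v)$. Therefore $B$ lies in a member of
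$C(u,T)$, that is, in $F_u$. But then $F_u'$ contains the disjoint sets $B$ and
$\ol A$, a contradiction.\hfill$\triangle$

\medskip
Let $u\in U$. Since $v\to u$ fails, $S(u,v)$ lies in at least one member of
$E_v$.

Suppose first that $C(v,T)=E_v$. The cell $C(v,T\cup\{u\})$ is nonempty, so
$S(u,v)$ lies in exactly one member of $E_v$. Hence
$S(u,v)\in\{A_v,\ol{A_v}\}$, and the weight of $u$ is $1/2$. By Claim~1,
$|U|\le2$.

Suppose now that $|C(v,T)|\ge3$. By Claim~2 and ($\star$), the set $S(u,v)$
lies in exactly one member of $C(v,T)$. Again it separates the two members of
$E_v$, so it is $A_v$ or $\ol{A_v}$. Only one of these two sets can lie in
exactly one member of $C(v,T)$. By Claim~1, $|U|\le1$.
\end{proof}

Call a frame $T=\{w_1,\dots,w_q\}$ \emph{perfect} if $|Z(T)|=s$ and there is a
partition $V_1,\dots,V_q$ of the vertices such that $w_i\in V_i$ and
$w_i\to x$ for all $x\notin V_i$.

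\begin{lemma}\label{lem:perfect}
Let $G$ have $n$ vertices and a perfect frame. Then its excess is at most a
constant depending on $d$. For every $n'\ge n$, some graph of dimension at most
$d$ on $n'$ vertices has at least the same excess.
\end{lemma}

\begin{proof}
Let $Z=Z(T)$. Fix $i$ and put $T'=T\setminus\{w_i\}$ and $Y=V_i\cup Z$. Then
$w\to y$ for all $w\in T'$ and $y\in Y$. By (C2) and \eqref{eq:one}, the number
of edges inside $Y$ equals
$$\sum_{v\in Y}\ \sum_{u\in Y,\ uv\in E(G)}\omega(u,v;T').$$
Each inner sum is at most $\lambda$, by Lemma~\ref{lem:light}. Apply
Lemma~\ref{lem:mark} with $P=T'\cup L(T')$ and $Q=Y\setminus P$. All but $O(1)$
vertices $v\in Y$ can be marked so that $T'\cup\{v\}$ is a frame satisfying the
hypothesis of Lemma~\ref{lem:frame}(b). For these vertices the inner sum is at
most $s+1$. So $Y$ spans at most $(s+1)|V_i|+O(1)$ edges.

An edge that lies in none of the sets $V_i\cup Z$ joins two different sets
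$V_i\setminus Z$. Therefore
$$e(G)\le\Big(1-\frac1q\Big)\frac{(n-s)^2}2+(s+1)n+O(1)=f(n)+O(1).$$

For the second assertion choose $i$ with
$|V_i\setminus Z|\le\lfloor(n-s)/q\rfloor$, and split $w_i$ along its mark. By
Lemma~\ref{lem:split} we gain at least $1+n-|V_i\setminus Z|$ edges. By
\eqref{eq:step}, the excess does not decrease. Put both copies into $V_i$ and
let one of them take the place and the mark of $w_i$. The frame is still
perfect, so the step can be repeated.
\end{proof}

\begin{lemma}\label{lem:exist}
If $n$ is large, $e(G)\ge f(n)$, and all degrees are at least $(1-\frac1q)n$,
then $G$ has a perfect frame for a suitable choice of marks.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:cliques} holds for all subgraphs of $G$. Hence $G$
contains no complete $(q+1)$-partite graph with parts of size $(q+1)\lambda+1$.
The Erd\H{o}s--Simonovits Stability Theorem~\cite{sim} says that a graph with
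$(1-\frac1q)\frac{n^2}2-o(n^2)$ edges which avoids a fixed graph of chromatic
number $q+1$ becomes $q$-partite after the deletion of $o(n^2)$ edges.

Choose a partition $V_1,\dots,V_q$ that minimizes the number $h$ of
\emph{inner} edges, those with both ends in one part. Let $m$ be the number of
\emph{missing} pairs, the non-adjacent pairs from different parts. Put $N=n/q$.
Stability gives $h=o(n^2)$, and then $m=o(n^2)$ and $|V_i|=(1+o(1))N$. Since
$e(G)\ge f(n)$,
\begin{equation}\label{eq:hm}
h-m\ge(q+s)N-O(1).
\end{equation}
Let $a(x)N$ be the number of inner edges at $x$, and $b(x)N$ the number of
missing pairs at $x$. By the choice of the partition, $x$ has at least $a(x)N$
neighbors in every part. This and the degree condition give, uniformly in $x$,
\begin{equation}\label{eq:ab}
a(x)\le1-b(x)/q+o(1),\qquad b(x)\le a(x)+o(1).
\end{equation}
Choose $w_i\in V_i$ independently and uniformly. Put $T=\{w_1,\dots,w_q\}$ and
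$T_i=T\setminus\{w_i\}$. For an inner edge $uv$ in $V_i$,
\begin{equation}\label{eq:ext}
\Pr\big[T_i\cup\{u,v\}\text{ is a clique}\big]\ge1-b(u)-b(v)-o(1).
\end{equation}

\Claim{A.} $h=O(n)$, and hence $\sum_xa(x)=O(1)$.

By \eqref{eq:cliques} there are $O(n^q)$ cliques of size $q+1$. A vertex with
$a(x)>1/10$ has at least $N/10$ neighbors in each part, so it lies in
$\Omega(n^q)$ of these cliques. Thus there are $O(1)$ such vertices. By
\eqref{eq:ab} and \eqref{eq:ext}, an inner edge avoiding them lies in
$\Omega(n^{q-1})$ of the cliques. So there are $O(n)$ such
edges.\hfill$\triangle$

\medskip
If $T$ is a clique, let $W=\sum_i\sum_u\omega(u,w_i;T_i)$, where $u$ runs over
the common neighbors of $T$ in $V_i$. Otherwise let $W=0$.
Lemma~\ref{lem:light} gives $W\le\lambda$.

\Claim{B.} $\displaystyle N\cdot\mathbb E\,W\ \ge\ h-\sum_{xy\text{ missing}}\big(a(x)+a(y)\big)-o(n)$.

Fix an inner edge $uv$ in $V_i$ and an index $j\ne i$. Given the other vertices
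of $T_i$, at most $\lambda$ choices of $w_j$ make $T_i\cup\{u,v\}$ a clique
over which $w_j$ is light. So with probability at least $1-b(u)-b(v)-o(1)$,
this set is a clique to which \eqref{eq:one} applies. Independently of $T_i$,
each of $u$ and $v$ equals $w_i$ with probability $1/|V_i|$. Summing over the
$O(n)$ inner edges gives
$$N\cdot\mathbb E\,W\ge h-N\sum_xa(x)b(x)-o(n),$$
which is the claim.\hfill$\triangle$

\Claim{C.} $\mathbb E\,W\le q+s+o(1)$.

With probability $1-o(1)$, the set $T$ is a clique and each $w_i$ lies on at
most $\log\log n$ inner edges. Let $P_i$ consist of $T_i$, of $L(T_i)$, and of
all vertices joined to a member of $T_i$ by an inner edge. This set depends
only on $T_i$. When $|P_i|=O(\log\log n)$, Lemma~\ref{lem:mark} with
$Q=V_i\setminus P_i$ shows that all but $|P_i|+\lambda2^{|P_i|}=o(n)$ choices
of $w_i$ can be marked so that $w_i\to x$ for every neighbor $x\in P_i$.

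With probability $1-o(1)$ this succeeds for all $i$. Then $T$ is a frame, and
every common neighbor $u\in V_i$ of $T$ satisfies $w_j\to u$ for all $j\ne i$.
Applying Lemma~\ref{lem:frame} to each $v=w_i$ gives
\begin{equation}\label{eq:W}
W\le q+|Z(T)|\le q+s.
\end{equation}
As $W$ is bounded, the claim follows.\hfill$\triangle$

\Claim{D.} $m=o(n)$ and $\mathbb E\,W\ge q+s-o(1)$.

Claims B and C together with \eqref{eq:hm} give
$$\sum_{xy\text{ missing}}\big(1-a(x)-a(y)\big)\le o(n).$$
The set $H=\{x:a(x)>1/4\}$ has size $O(1)$, so the pairs inside $H$ contribute
$O(1)$ to this sum. Each missing pair disjoint from $H$ contributes at least
$1/2$. For $x\in H$, Claim~A and \eqref{eq:ab} show that the remaining pairs at
$x$ contribute at least
$$Nb(x)(1-a(x))-O(1)\ge Nb(x)^2/q-o(n).$$
Hence only $o(n)$ missing pairs avoid $H$, and $b(x)=o(1)$ for $x\in H$. So
$m=o(n)$. The bound on $\mathbb E\,W$ now follows from Claim~B
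and~\eqref{eq:hm}.\hfill$\triangle$

\medskip
By Claim~D, all but $o(n)$ vertices lie in no missing pair. We mark $T$ afresh.
This time apply Lemma~\ref{lem:mark} with $P=(V\setminus V_i)\cup L(T_i)$, and
let $Q$ be the set of vertices outside $P$ that lie in no missing pair. These
vertices have at most $2^\lambda$ neighborhoods in $P$.

So with probability $1-o(1)$, the set $T$ can be marked so that, for each $i$,
we have $w_i\to x$ for all $x\notin V_i$ and for all neighbors $x\in L(T_i)$.
For such a frame \eqref{eq:W} holds again. If all these frames had
$|Z(T)|\le s-1$, we would get $\mathbb E\,W\le q+s-1+o(1)$, contrary to
Claim~D. Hence one of them is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c(n)=M(n,d)-f(n)\ge0$. Take an extremal graph on $n$ vertices, with $n$
large. As long as the current graph has $r$ vertices and a vertex of degree
less than $f(r)-f(r-1)$, delete such a vertex. Each deletion raises the excess
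by at least one. The process stops at some $r>\sqrt n$, since otherwise we
would reach a graph with $\lfloor\sqrt n\rfloor$ vertices and at least
$n-\sqrt n$ edges.

The final graph has excess at least $c(n)$. By \eqref{eq:step}, its degrees are
at least $(1-\frac1q)r$. So it has a perfect frame by Lemma~\ref{lem:exist}.
Lemma~\ref{lem:perfect} now gives $c(n)=O(1)$ and $c(n+1)\ge c(n)$. A bounded
sequence of integers that is eventually nondecreasing is eventually constant.
\end{proof}

\end{document}
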